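\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Mspace}{\mathbb M}
\newcommand{\bu}{\mathbf u}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title[Maximal Boundary Static Kernels via Geodesics]
{A Geodesic Proof of the Classification of Manifolds with
Maximal Boundary Static Kernels}
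\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
A connected Riemannian $n$-manifold with nonempty boundary carries at
most $n$ linearly independent boundary static potentials. Sheng and Yi
recently determined the complete manifolds that carry $n$ of them, by
constructing isometric group actions and analyzing their orbits. We
give a short proof of their classification that uses no such actions
and treats all dimensions $n\ge2$, and both compact and noncompact
boundaries, together. A Wronskian identity shows that a geodesic
leaving the boundary orthogonally can return only orthogonally. It
follows that an exponential map is the required isometry or, for the
spherical M\"obius bands, a double cover.
\end{abstract}

\maketitle

\section{Introduction}

Static potentials are the linear obstruction to prescribing small
changes of scalar curvature \cite{FischerMarsden1975,Corvino2000}.
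When the mean curvature of a boundary is prescribed as well, the
obstruction consists of the potentials that also satisfy a Robin-type
condition \cite{CruzVitorio2019,ShengLocalized2024}. We use the
terminology of \cite{ShengYi2026}.

\begin{definition}
Let $(M^n,g)$, $n\ge2$, be connected, with smooth boundary
$\partial M\ne\varnothing$. Write $\nu$, $\hat g$, and $h$ for the
outward unit normal, the induced metric, and the second fundamental
form of $\partial M$. We denote by $\ker\Phi^*$ the space of
$u\in C^\infty(M)$ such that
\begin{equation}\label{eq:static}
 \left\{
 \begin{aligned}
 \Hess u-(\Delta u)g-u\Ric&=0&&\text{in }M,\\
 u_\nu\hat g-uh&=0&&\text{on }\partial M.
 \end{aligned}
 \right.
\end{equation}
Its nonzero elements are the \emph{boundary static potentials}, or
simply \emph{potentials}.
\end{definition}

The geometry forced by one potential is studied in
\cite{CruzNunes2023,Sheng2025}. In dimension three, Medvedev
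\cite{Medvedev2026} obtained restrictions on the number of independent
potentials by comparing their zero sets, following Miao and Tam
\cite{MiaoTam2015}. In general $\dim\ker\Phi^*\le n$
\cite{ShengLocalized2024}, and Sheng and Yi \cite{ShengYi2026}
classified the complete manifolds for which equality holds.
The purpose of this paper is to give a simpler proof of their result.
The three statements below are theirs, rearranged so that surfaces
appear alongside the higher-dimensional models.

Let $R$ be the scalar curvature of $g$ and $H=\tr_{\hat g}h$. Let
$\Mspace^n_\kappa$ be the complete simply connected $n$-manifold of
constant curvature $\kappa$, with the convention
$\Mspace^1_\kappa=\R$. The first statement does not require $M$ to be
complete.

\begin{theorem}[Local geometry]\label{thm:local}
If $\dim\ker\Phi^*=n$, then $g$ has constant sectional curvature
$\kappa=\frac{R}{n(n-1)}$, and each component $\Sigma$ of $\partial M$
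has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $\lambda=\frac H{n-1}$ is constant on $\Sigma$, and
$h=\lambda\hat g$. Put $k=\kappa+\lambda^2$. If $n\ge3$, then $\hat g$
has constant curvature $k$.
\item Restriction is an isomorphism from $\ker\Phi^*$ onto the space
of solutions on $\Sigma$ of
\begin{equation}\label{eq:boundary-Hessian}
 \Hess_{\hat g}\phi=-k\phi\hat g.
\end{equation}
\item Suppose that $\Sigma$ is complete. Unless $n=2$ and $k>0$, it is
isometric to $\Mspace_k^{n-1}$ and the potentials separate its points.
If $n=2$ and $k>0$, then $(\Sigma,k\hat g)$ is $\R$ or $\R/2\pi m\Z$,
for an integer $m\ge1$, with metric $d\theta^2$, and the solutions of
\eqref{eq:boundary-Hessian} are spanned by $\cos\theta$ and
$\sin\theta$.
\end{enumerate}
\end{theorem}

To list the models, let $s_\kappa$ be the solution of
$s''+\kappa s=0$ with $s(0)=0$ and $s'(0)=1$. Set
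$r_\kappa=\pi/\sqrt\kappa$ if $\kappa>0$, and $r_\kappa=\infty$
otherwise. The letter $I$ stands for a nondegenerate compact interval
or a closed half-line in $\R$.

\begin{theorem}[Complete classification]\label{thm:main}
Let $(M^n,g)$, $n\ge2$, be complete and connected, with nonempty
smooth boundary. The equality $\dim\ker\Phi^*=n$ holds exactly when
$M$ is isometric to one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item a closed geodesic ball in $\Mspace^n_\kappa$ with radius in
$(0,r_\kappa)$;
\item $I\times F$ with $g=dt^2+s_\kappa(t)^2g_F$ and
$I\subset(0,r_\kappa)$, where $F$ is the unit sphere $\Sph^{n-1}$ if
$n\ge3$, and $F$ is $\R$ or $\R/2\pi m\Z$, for an integer $m\ge1$, if
$n=2$;
\item $I\times F$ with $g=dt^2+e^{2at}g_F$, where $a\ge0$ and
$F=\R^{n-1}$;
\item $I\times F$ with $g=dt^2+\cosh^2(at)g_F$, where $a>0$ and
$F=\Mspace^{n-1}_{-a^2}$;
\item for $n=2$ only, the M\"obius band obtained from
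\[
 [-b,b]\times\R,\qquad
 g=dt^2+\kappa^{-1}\cos^2(\sqrt\kappa\,t)\,d\theta^2,
\]
by identifying $(t,\theta)$ with $(-t,\theta+2\pi m)$, where
$\kappa>0$, $0<b<r_\kappa/2$, and $m\ge1$ is an integer.
\end{enumerate}
\end{theorem}

For $n=2$ this is \cite[Theorem~7.3]{ShengYi2026}. For $n\ge3$,
sorting the list by compactness gives
\cite[Theorems~1.3--1.5 and Corollary~1.6]{ShengYi2026}.

\begin{corollary}\label{cor:higher}
Let $M$ be as in Theorem~\ref{thm:main}, with $n\ge3$ and
$\dim\ker\Phi^*=n$. Then $M$ is isometric to a simply connected domain
in $\Mspace_\kappa^n$ with at most two boundary components and at most
one end.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $M$ is compact, it is a geodesic ball or the region between
two concentric geodesic spheres.
\item If $M$ is noncompact and has a compact boundary component, then
$\kappa\le0$ and $M$ is the complement of an open geodesic ball.
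\item If one boundary component is noncompact, then all are, and $M$
is of type \textup{(iii)} or \textup{(iv)} in Theorem~\ref{thm:main}.
\end{enumerate}
\end{corollary}

The proof in \cite{ShengYi2026}, the only earlier one we know,
integrates the Killing fields $uDv-vDu$ to actions of
$\mathrm{SO}(n)$, $\R^{n-1}$, or $\mathrm{SO}_0(n-1,1)$, according to
the signature of a bilinear form on $\ker\Phi^*$. It then determines
the stabilizers, the orbit space, a global section, and the behavior
at fixed points. Surfaces are handled by a further argument with deck
transformations.

We replace these steps by one conservation law. Arrange a basis of
$\ker\Phi^*$ into a map $\bu:M\to\R^n$. Along a geodesic, $\bu''$ is a
multiple of $\bu$, so $\bu\wedge\bu'$ is constant. At the boundary,
this quantity vanishes precisely in the normal direction. Hence a
geodesic that leaves $\partial M$ orthogonally can return only
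orthogonally, and the first variation formula shows that all such
geodesics from a given component have the same length. If $\bu$ has a
zero, the same reasoning applies to the geodesics from that point, and
$M$ is a ball. Otherwise, the normal exponential map of one boundary
component is a local isometry from a warped product onto $M$, and is
either one-to-one or two-to-one. The second possibility produces the
M\"obius bands. The cases $n=2$ and $n\ge3$, and the three signs of
$k$, are distinguished only in identifying the fiber and the warping
function.

Several ingredients come from earlier work. Our proof of
Theorem~\ref{thm:local} condenses the arguments of
\cite[Theorem~2.3 and Lemmas~3.1--3.2]{ShengYi2026}. The map $\bu$ and
the model potentials also appear there, and the components of
$\bu\wedge\bu'$ are the Clairaut integrals of the Killing fields used
there. The gradients of the solutions vanishing at a point, which
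enter Lemma~\ref{lem:radial}, underlie the warped product theorem of
He, Petersen and Wylie \cite{HePetersenWylie2015}. Chen, Lai and Wang
\cite{ChenLaiWang2021} follow geodesics from one boundary component to
another in their study of the Obata equation with a Robin condition.
Closest to our global argument is the work of Longa, Piccione and
Santos \cite{LongaPiccioneSantos2025} on compact manifolds whose
normal geodesics are assumed to return orthogonally. They prove that
the return time is constant and use the endpoint involution to
describe the manifold. Lemma~\ref{lem:exit} and
Proposition~\ref{prop:product} adapt these ideas to complete
manifolds. Our contribution is the observation that maximality of the
kernel forces orthogonal return, and the resulting proof of
Theorem~\ref{thm:main}. No result of these papers is assumed below;
we use only textbook Riemannian and metric geometry.

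Section~\ref{sec:local} contains the conservation law and the
curvature computation. Section~\ref{sec:boundary} identifies the
boundary components and proves that the exit time is constant.
Section~\ref{sec:exponential} studies the two exponential maps, and
Section~\ref{sec:classification} reads off the models.

\section{Local rigidity and the potential map}\label{sec:local}

We write $D$ for the connection and the gradient of
$g=\inner{\cdot}{\cdot}$. Our signs are fixed by
$\Rm(X,Y)=[D_X,D_Y]-D_{[X,Y]}$ and $h(X,Y)=\inner{D_X\nu}{Y}$.
Symmetric two-tensors are identified with self-adjoint endomorphisms,
and geodesics have unit speed.

By taking traces in \eqref{eq:static}, we see that its first equation
is equivalent to
\begin{equation}\label{eq:Hessian}
 \Hess u=uB,\qquad B:=\Ric-\tfrac R{n-1}g,
\end{equation}
and that its second equation implies
\begin{equation}\label{eq:Robin}
 u_\nu=\lambda u,\qquad\lambda:=\tfrac H{n-1}.
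\end{equation}
Along any curve, \eqref{eq:Hessian} is a linear first-order system for
the pair $(u,Du)$. Thus, for any tensor $B$ on a connected manifold, a
solution of $\Hess u=uB$ is determined by its one-jet at a single
point. At a boundary point, \eqref{eq:Robin} imposes one linear
condition on this jet, and therefore
\begin{equation}\label{eq:bound}
 \dim\ker\Phi^*\le n.
\end{equation}

From now until the converse part of Theorem~\ref{thm:main}, we assume
equality in \eqref{eq:bound}. Choose a basis $u_1,\dots,u_n$ of
$\ker\Phi^*$, and put
\[
 \bu=(u_1,\dots,u_n),\qquad
 P_p=\{Du(p):u\in\ker\Phi^*,\ u(p)=0\}.
\]
Call $v\in T_pM$ \emph{radial} if $\bu(p)\wedge d\bu_p(v)=0$ in
$\Lambda^2\R^n$.

\begin{lemma}\label{lem:radial}
Radial vectors have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\bu(p)\ne0$, then $P_p$ is a hyperplane, and the radial
vectors at $p$ form the line $P_p^\perp$. If $\bu(p)=0$, then
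$P_p=T_pM$, the map $d\bu_p$ is invertible, and all vectors at $p$ are
radial.
\item If $q\in\partial M$, then $\bu(q)\ne0$, and the radial line at
$q$ is spanned by $\nu$.
\item If the velocity of a geodesic in $M$ is radial at one time, it
is radial at all times.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $\ker\Phi^*$ vanishing at $p$ form a space of
dimension $n-1$ if $\bu(p)\ne0$, and of dimension $n$ otherwise. On
this space $u\mapsto Du(p)$ is injective, since a solution is
determined by its one-jet. Moreover, $v\perp P_p$ means that every
linear form annihilating $\bu(p)$ also annihilates $d\bu_p(v)$, that
is, $d\bu_p(v)\in\R\,\bu(p)$. This proves (i).

By \eqref{eq:Robin}, $d\bu_q(\nu)=\lambda\bu(q)$. So $\nu$ is radial,
and $\bu(q)=0$ would make $d\bu_q$ singular, contrary to (i). This
proves (ii).

Along a geodesic $\gamma$, equation \eqref{eq:Hessian} gives
\begin{equation}\label{eq:ODE}
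 \bu''=B(\gamma',\gamma')\,\bu.
\end{equation}
Hence $(\bu\wedge\bu')'=\bu\wedge\bu''=0$, which proves (iii).
\end{proof}

\begin{proposition}\label{prop:curvature}
The metric $g$ has constant sectional curvature
$\kappa=\frac R{n(n-1)}$, and $B=-\kappa g$.
\end{proposition}

\begin{proof}
For the moment $\kappa$ is a function, with $\Ric=B+n\kappa g$ and
$\tr B=-n\kappa$. Differentiating \eqref{eq:Hessian} gives
\begin{equation}\label{eq:Ricci-identity}
 \Rm(X,Y)Du=du(X)BY-du(Y)BX+u\bigl((D_XB)Y-(D_YB)X\bigr).
\end{equation}
Fix $p\in M$ and a hyperplane $P$ of $T_pM$ contained in $P_p$, with
unit normal $e$. Then
\begin{equation}\label{eq:on-P}
 \Rm(X,Y)W=\inner WXBY-\inner WYBX\qquad(W\in P).
\end{equation}
In particular, $\Rm(X,W)W=-BX$ when $W\in P$ is a unit vector and
$X\perp W$. The left side is orthogonal to $W$, so $\inner{BW}X=0$.
Every unit vector of $P$ is thus an eigenvector of $B$. Hence $B$ acts
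on $P$ as a scalar, and $e$ is an eigenvector too. Taking $X=e$ and
summing over an orthonormal basis of $P$, we obtain
\[
 B(e,e)+n\kappa=\Ric(e,e)=-(n-1)B(e,e).
\]
So $B(e,e)=-\kappa$, and $\tr B=-n\kappa$ now gives $B=-\kappa g$.

Equation \eqref{eq:on-P} becomes
$\Rm(X,Y)W=\kappa(\inner WYX-\inner WXY)$ for $W\in P$. It then holds
for all $W\in T_pM$, because a skew-adjoint endomorphism that vanishes
on a hyperplane is zero. As $p$ was arbitrary,
\eqref{eq:Ricci-identity} reduces to
$u\,(d\kappa(X)Y-d\kappa(Y)X)=0$. Therefore $d\kappa=0$ away from the
zeros of $\bu$. These are isolated by Lemma~\ref{lem:radial}(i), so
$\kappa$ is constant.
\end{proof}

\section{Boundary geometry and exit times}\label{sec:boundary}

On $\Mspace_k^{n-1}$, equation \eqref{eq:boundary-Hessian} has $n$
independent \emph{standard solutions}. They are
$1,x_1,\dots,x_{n-1}$ if $k=0$, and the coordinate functions of the
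sphere or hyperboloid in $\R^n$ if $k\ne0$. For $n=2$, the latter are
understood as $\cos(\sqrt k\,x),\sin(\sqrt k\,x)$ or
$\cosh(\sqrt{-k}\,x),\sinh(\sqrt{-k}\,x)$ on $\R$. The standard
solutions separate points, except when $n=2$ and $k>0$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:local}}]
The assertion about $g$ is Proposition~\ref{prop:curvature}. Since
$\bu$ has no zero on $\Sigma$, equations \eqref{eq:static} and
\eqref{eq:Robin} give $h=\lambda\hat g$. Differentiate
$d\bu(\nu)=\lambda\bu$ along $X\in T\Sigma$. As $\Hess\bu(X,\nu)=0$
and $D_X\nu=\lambda X$, the result is $(X\lambda)\bu=0$. Hence
$\lambda$ is constant, and the Gauss equation completes (i).

For $u\in\ker\Phi^*$ we have
\[
 \Hess_{\hat g}(u|_\Sigma)=(\Hess u)|_{T\Sigma}-u_\nu h=-ku\hat g.
\]
By \eqref{eq:Robin}, the restriction $u|_\Sigma$ determines the
one-jet of $u$ along $\Sigma$, and hence $u$. The restrictions
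therefore form an $n$-dimensional space of solutions of
\eqref{eq:boundary-Hessian}. Counting one-jets, the solution space has
dimension at most $n$, both on $\Sigma$ and on its universal cover.
This proves (ii), and shows that every solution on the universal cover
is the pullback of an element of $\ker\Phi^*$.

If $\Sigma$ is complete, its universal cover is $\Mspace_k^{n-1}$, by
the Killing--Hopf theorem when $n\ge3$ and by arclength
parametrization when $n=2$. The standard solutions descend to
$\Sigma$. When they separate points, the covering must be injective.
When $n=2$ and $k>0$, put $\theta=\sqrt k\,x$. Then $\Sigma$ is a line
or a circle on which $\cos\theta$ and $\sin\theta$ are well defined.
This proves (iii).
\end{proof}

From now on, $M$ is complete as a metric space. Its boundary
components, being closed embedded submanifolds, are then complete in
their induced metrics. To use the geodesic flow up to the boundary, we
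attach an open exterior collar to $M$ and extend $g$ smoothly over it.

In a complete locally compact length space, closed balls are compact
and any two points are joined by a shortest path
\cite[Section~2.5]{BuragoBuragoIvanov2001}. So there is a shortest
path from any interior point to $\partial M$. It is interior until its
endpoint, hence a geodesic, and the first variation formula gives the
following familiar fact.
\begin{itemize}
\item[(N)] Each interior point $p$ is joined to $\partial M$ by a
geodesic of length $d(p,\partial M)$ that meets $\partial M$ only at
its endpoint, and does so orthogonally.
\end{itemize}

Write $\gamma_v$ for the geodesic with initial velocity $v$. The next
lemma is the main global step; compare
\cite[Section~2]{LongaPiccioneSantos2025}.

\begin{lemma}\label{lem:exit}
Let $S$ be either the set of inward unit normals along one boundary
component, or the unit tangent sphere at a zero of $\bu$. There is
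$\ell\in(0,\infty]$ such that every $\gamma_v$, $v\in S$, is defined
and lies in $\operatorname{int}M$ for $0<t<\ell$ and, if
$\ell<\infty$, meets $\partial M$ orthogonally at $t=\ell$.
\end{lemma}

\begin{proof}
The set $S$ is a connected manifold consisting of radial vectors. For
$v\in S$, let $\tau(v)\in(0,\infty]$ be the supremum of the $T$ for
which $\gamma_v$ is defined and interior on $(0,T]$. If $T<\tau(v)$,
then $\gamma_w$ is also interior on $(0,T]$ for all $w\in S$ near $v$.
This holds on a uniform interval $(0,\varepsilon]$ because the
geodesics start in the interior or enter it transversely, and on
$[\varepsilon,T]$ by continuous dependence. Thus $\tau$ is lower
semicontinuous.

Suppose that $\tau(v)<\infty$. By completeness, $\gamma_v(t)$
converges in $M$ as $t\uparrow\tau(v)$. So $\gamma_v$ continues past
this time in the extended manifold, and
$\gamma_v(\tau(v))\in\partial M$. By Lemma~\ref{lem:radial}(iii) its
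velocity there is radial, and by Lemma~\ref{lem:radial}(ii) it is
normal to $\partial M$.

In particular, the intersection is transverse. By the implicit
function theorem, there is $\delta>0$ such that, for $w$ near $v$, the
geodesic $\gamma_w$ meets $\partial M$ at exactly one time $T(w)$
within $\delta$ of $\tau(v)$, and $T(w)$ is smooth in $w$. Lower
semicontinuity gives $\tau(v)-\delta<\tau(w)\le T(w)$ for $w$ near
$v$, so $\tau(w)=T(w)$. The segments $\gamma_w|_{[0,\tau(w)]}$ thus
form a smooth family of geodesics. Each ends orthogonally on
$\partial M$, and either all start orthogonally on $\partial M$ or all
start at the same point. By the first variation formula, their length
$\tau(w)$ is constant near $v$.

For every finite $c$, the set $\{\tau\le c\}$ is therefore open. It is
closed by lower semicontinuity, so it is empty or all of $S$. Hence
$\tau$ is constant.
\end{proof}

\section{The exponential maps and global coordinates}
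\label{sec:exponential}

We distinguish two cases, according to whether $\bu$ has a zero. In
both we use the inverse function theorem in the following form: a
smooth map with invertible differential that sends interior to
interior and boundary to boundary is a local diffeomorphism of
manifolds with boundary. In particular, its image is open.

\subsection{Potentials with a common zero}

\begin{proposition}\label{prop:ball}
If $\bu(o)=0$ for some $o\in M$, then $M$ is isometric to a closed
geodesic ball in $\Mspace_\kappa^n$ of radius less than $r_\kappa$.
\end{proposition}

\begin{proof}
The point $o$ is interior by Lemma~\ref{lem:radial}(ii). Apply
Lemma~\ref{lem:exit} to the unit sphere in $T_oM$. By (N), the common
exit time is $\ell=d(o,\partial M)$, so every geodesic from $o$ is
minimizing on $[0,\ell]$. A geodesic does not minimize past a
conjugate point, and hence $\ell\le r_\kappa$. By \eqref{eq:ODE},
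\begin{equation}\label{eq:u-ball}
 \bu(\gamma_v(t))=s_\kappa(t)\,d\bu_o(v)
 \qquad(|v|=1,\ 0\le t\le\ell).
\end{equation}
Since $\bu\ne0$ on $\partial M$, it follows that $\ell<r_\kappa$.

In constant curvature, $\exp_o^*g=dt^2+s_\kappa(t)^2g_{\Sph^{n-1}}$ in
polar coordinates. Thus $\exp_o$ defines a local isometry from the
closed model ball of radius $\ell$ to $M$, sending interior to
interior and boundary to boundary. Its image is open and compact, so
it is onto. It is also injective. Indeed, a point $p=\gamma_v(t)$
determines $t=d(o,p)$, and if $t>0$ it determines $v$ by
\eqref{eq:u-ball}, because $d\bu_o$ is invertible.
\end{proof}

\subsection{Potentials with no common zero}

For $q\in\partial M$, let $\gamma_q$ be the inward normal geodesic
from $q$, followed until it returns to $\partial M$, or for all
$t\ge0$ if it never does. We call it the \emph{chord} from $q$.
Fix a boundary component $\Sigma$. By Lemma~\ref{lem:exit}, the chords
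from $\Sigma$ have a common domain $J$, which is $[0,\ell]$ if
$\ell<\infty$ and $[0,\infty)$ otherwise. Define
\[
 E:J\times\Sigma\to M,\quad E(t,q)=\gamma_q(t),
 \qquad\text{and}\qquad f=s_\kappa'-\lambda s_\kappa.
\]
Then $f(0)=1$, $f'(0)=-\lambda$, and
\begin{equation}\label{eq:f}
 f''+\kappa f=0,\qquad(f')^2+\kappa f^2=k.
\end{equation}
If $\ell<\infty$, define also the smooth endpoint map
$\sigma:\Sigma\to\partial M$ by $\sigma(q)=\gamma_q(\ell)$. Since
$\gamma_q$ arrives orthogonally, its reversal is the chord from
$\sigma(q)$.

\begin{proposition}\label{prop:product}
Suppose that $\bu$ has no zero. Then $f>0$ on $J$, and $E$ is a
surjective local diffeomorphism with
\begin{equation}\label{eq:E}
 \bu(E(t,q))=f(t)\bu(q),\qquad E^*g=dt^2+f(t)^2\hat g.
\end{equation}
Moreover, one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $E$ is injective;
\item $\ell<\infty$, the map $\sigma$ is an involution of $\Sigma$
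without fixed points, and the fibers of $E$ are the pairs
$\{(t,q),(\ell-t,\sigma(q))\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1. The metric.}
Along $\gamma_q$ we have $\bu''=-\kappa\bu$ and
$\bu'(0)=-\lambda\bu(q)$. This gives the first identity in
\eqref{eq:E}. As $\bu$ has no zero, $f>0$ on $J$. For
$X\in T_q\Sigma$, the Jacobi field $Y(t)=dE_{(t,q)}(X)$ has $Y(0)=X$
and $Y'(0)=-D_X\nu=-\lambda X$. It is therefore $f(t)$ times the
parallel translate of $X$, which gives the second identity. Thus $dE$
is invertible. By Lemma~\ref{lem:exit}, $E$ sends interior to interior
and boundary to boundary, so it is a local diffeomorphism.

\smallskip
\noindent\textit{Step 2. The fibers.}
A chord is a maximal geodesic of $M$, since it is transverse to
$\partial M$ at each of its endpoints. Its velocity is radial, and
there is only one radial line at each point. By uniqueness of
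geodesics, two chords through the same point agree up to reversal.
Precisely, for $q\in\Sigma$ and $q'\in\partial M$,
\begin{equation}\label{eq:fibers}
 \gamma_q(t)=\gamma_{q'}(t')
 \iff
 (t',q')=(t,q)\ \text{ or }\ (t',q')=(\ell-t,\sigma(q)).
\end{equation}
The two alternatives correspond to equal and opposite velocities, and
the second requires $\ell<\infty$.

If $\ell<\infty$, the connected set $\sigma(\Sigma)$ lies in a single
boundary component. If this component is not $\Sigma$, or if
$\ell=\infty$, then \eqref{eq:fibers} gives (a). Otherwise $\sigma$
maps $\Sigma$ to itself, and reversing a chord twice shows that
$\sigma^2=\mathrm{id}$. A fixed point $q$ would give
$\gamma_q(\ell-t)=\gamma_q(t)$ and hence $\gamma_q'(\ell/2)=0$, which
is impossible. So (b) holds.

\smallskip
\noindent\textit{Step 3. Surjectivity.}
For each boundary component $\Sigma'$, let $M_{\Sigma'}$ be the union
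of the chords from $\Sigma'$. These sets are open by Step~1, and they
cover $M$ by (N). Suppose that $M_\Sigma$ meets $M_{\Sigma'}$, where
$\Sigma'\ne\Sigma$. By \eqref{eq:fibers}, some chord from $\Sigma$
ends on $\Sigma'$. Then all of them do, so
$M_\Sigma\subset M_{\Sigma'}$, and equality follows by symmetry. Thus
each $M_{\Sigma'}$ is either equal to $M_\Sigma$ or disjoint from it.
Since $M$ is connected, $M_\Sigma=M$.
\end{proof}

\section{Classification in all dimensions}\label{sec:classification}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Assume that $\dim\ker\Phi^*=n$. If $\bu$ has a zero,
Proposition~\ref{prop:ball} gives model (i). Otherwise, we are in one
of the two cases of Proposition~\ref{prop:product}.

\smallskip
\noindent\textit{Case \textup{(a)}: the warped products.}
Here $M$ is isometric to $(J\times\Sigma,dt^2+f^2\hat g)$, and
$\Sigma$ is described by Theorem~\ref{thm:local}(iii). It remains to
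normalize $f$.

If $k>0$, then \eqref{eq:f} gives $f(t)=\sqrt k\,s_\kappa(t_0\pm t)$
for some $t_0\in(0,r_\kappa)$ and some choice of sign. Since $f>0$ on
$J$, the coordinate $t_0\pm t$ stays in $(0,r_\kappa)$. This is model
(ii), with fiber $(\Sigma,k\hat g)$.

If $k=0$, then $\kappa=-\lambda^2$ and $f(t)=e^{-\lambda t}$. After
reversing $t$ if necessary, this is model (iii), with $a=|\lambda|$.

If $k<0$, then $\kappa=-a^2$ with $a>|\lambda|$, and
$f(t)=c\cosh(a(t+t_0))$ for some $t_0\in\R$, where $c^2=-k/a^2$. This
is model (iv), with fiber
$(\Sigma,c^2\hat g)\cong\Mspace^{n-1}_{-a^2}$.

\smallskip
\noindent\textit{Case \textup{(b)}: the M\"obius bands.}
By \eqref{eq:E}, $\bu\circ\sigma=f(\ell)\bu$ on $\Sigma$. Since
$\sigma^2=\mathrm{id}$ and $f(\ell)>0$, we get $f(\ell)=1$ and
$\bu\circ\sigma=\bu$. So the potentials do not separate the points of
$\Sigma$, and Theorem~\ref{thm:local}(iii) forces $n=2$ and $k>0$.
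In the coordinate of that theorem, $\sigma$ preserves $\cos\theta$ and
$\sin\theta$. Being continuous, it is a translation by a multiple of
$2\pi$. A translation of order two is the half-turn of a circle, so
for some integer $m\ge1$,
\[
 \Sigma=\R/4\pi m\Z,\qquad k\hat g=d\theta^2,\qquad
 \sigma(\theta)=\theta+2\pi m.
\]
Evaluating $\bu$ at $E(t,q)=E(\ell-t,\sigma(q))$ gives
$f(t)=f(\ell-t)$. With $b=\ell/2$, we have $f'(b)=0$, and hence
$\kappa f(b)^2=k$ by \eqref{eq:f}. Therefore $\kappa>0$ and
\[
 f(b+t)=\sqrt{k/\kappa}\,\cos(\sqrt\kappa\,t)\qquad(|t|\le b).
\]
Positivity of $f$ gives $b<r_\kappa/2$. The metric \eqref{eq:E} and
the identification in (b) are now those of model (v).

\smallskip
\noindent\textit{The converse.}
Each model has the form $g=dt^2+f(t)^2g_F$, after we remove the center
in (i) and pass to the strip in (v). Its warping function $f$
satisfies \eqref{eq:f}, with $k=1$ in (i), (ii), and (v), with
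$(\kappa,k)=(-a^2,0)$ in (iii), and with $\kappa=k=-a^2$ in (iv). For
$n\ge3$, the fiber $F$ has constant curvature $k$. The curvatures
$-f''/f$ and $(k-(f')^2)/f^2$ of the warped product both equal
$\kappa$, so $B=-\kappa g$.

In every case, the standard solutions give $n$ independent functions
$\phi$ on $F$ with $\Hess_{g_F}\phi=-k\phi g_F$. For $u=f(t)\phi$ and
$X,Y\in TF$, we compute
\[
 \begin{aligned}
 \Hess u(\partial_t,\partial_t)&=f''\phi=-\kappa u,\\
 \Hess u(\partial_t,X)&=f'X\phi-(f'/f)\,fX\phi=0,\\
 \Hess u(X,Y)&=f\phi\,\bigl((f')^2-k\bigr)g_F(X,Y)=-\kappa u\,g(X,Y).
 \end{aligned}
\]
On a boundary slice with $\nu=\pm\partial_t$, we have
$h=\pm(f'/f)\hat g$ and $u_\nu=\pm(f'/f)u$. Thus $u$ solves
\eqref{eq:static}. In (i), these functions are ambient coordinate
functions of $\Mspace_\kappa^n$, so they extend smoothly over the
center. In (v), they are $f(t)\cos\theta$ and $f(t)\sin\theta$ with
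$f$ even, so they descend to the quotient. Each model therefore has
$n$ independent potentials, and \eqref{eq:bound} finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:higher}}]
For $n\ge3$, only models (i)--(iv) occur. Model (ii) is written in
polar coordinates on $\Mspace_\kappa^n$. It is a concentric annulus if
$I$ is compact. If $I$ is a half-line, then $r_\kappa=\infty$, so
$\kappa\le0$ and the model is the exterior of a ball, which has one
end. With $\R$ in place of $I$, the metrics in (iii) and (iv) are
those of Euclidean or hyperbolic space. These models are thus domains
diffeomorphic to $I\times\R^{n-1}$. They have one or two boundary
components, all noncompact, and they have one end because $n-1\ge2$.
Finally, balls and all the fibers $F$ are simply connected when
$n\ge3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BuragoBuragoIvanov2001}
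D.~Burago, Yu.~Burago, and S.~Ivanov,
\emph{A course in metric geometry},
Graduate Studies in Mathematics, vol.~33, American Mathematical
Society, 2001.

\bibitem{ChenLaiWang2021}
X.~Chen, M.~Lai, and F.~Wang,
\emph{The Obata equation with Robin boundary condition},
Rev. Mat. Iberoam. \textbf{37} (2021), 643--670.

\bibitem{Corvino2000}
J.~Corvino,
\emph{Scalar curvature deformation and a gluing construction for the
Einstein constraint equations},
Comm. Math. Phys. \textbf{214} (2000), 137--189.

\bibitem{CruzNunes2023}
T.~Cruz and I.~Nunes,
\emph{On static manifolds satisfying an overdetermined Robin type
condition on the boundary},
Proc. Amer. Math. Soc. \textbf{151} (2023).

\bibitem{CruzVitorio2019}
T.~Cruz and F.~Vit\'orio,
\emph{Prescribing the curvature of Riemannian manifolds with
boundary},
Calc. Var. Partial Differential Equations \textbf{58} (2019).

\bibitem{FischerMarsden1975}
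A.~E. Fischer and J.~E. Marsden,
\emph{Deformations of the scalar curvature},
Duke Math. J. \textbf{42} (1975), 519--547.

\bibitem{HePetersenWylie2015}
C.~He, P.~Petersen, and W.~Wylie,
\emph{Warped product rigidity},
Asian J. Math. \textbf{19} (2015); arXiv:1110.2455.

\bibitem{LongaPiccioneSantos2025}
E.~Longa, P.~Piccione, and R.~Santos,
\emph{Zoll manifolds with boundary},
preprint, 2025, arXiv:2510.26725.

\bibitem{Medvedev2026}
V.~Medvedev,
\emph{On the dimension of the space of static potentials on
three-manifolds},
preprint, 2026, arXiv:2603.28617.

\bibitem{MiaoTam2015}
P.~Miao and L.-F. Tam,
\emph{Static potentials on asymptotically flat manifolds},
Ann. Henri Poincar\'e \textbf{16} (2015), 2239--2264.

\bibitem{ShengLocalized2024}
H.~Sheng,
\emph{Localized deformation of the scalar curvature and the mean
curvature},
preprint, 2024.

\bibitem{Sheng2025}
H.~Sheng,
\emph{Static manifolds with boundary and rigidity of scalar curvature
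and mean curvature},
Int. Math. Res. Not. IMRN (2025).

\bibitem{ShengYi2026}
H.~Sheng and C.~Yi,
\emph{Rigidity and classification of manifolds with maximal boundary
static kernels},
preprint, 2026, arXiv:2611.07620.

\end{thebibliography}

\end{document}
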